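\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title{The Joint Distribution of Many Smallest Eigenvalues\\ of the Laguerre Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large-gap behaviour of the joint density of the $m$ smallest eigenvalues of the Laguerre ensemble in the hard-edge limit, for all $\beta>0$ and $\alpha>-1$. We prove that the density equals an explicit expression, made of Dyson's electrostatic and entropic terms and two further corrections, times $1+O(1/\cN)$. Here $\cN$ measures the amount of fluid next to the $m$th eigenvalue. The implied constant depends on $\beta$ alone, so $m$ and $\alpha$ may be of the order of the square root of the gap, and the eigenvalues may lie on any number of different scales. The case $m=2$ completes the two-smallest-eigenvalue formula of Chen and Manning.
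\end{abstract}

\section{Introduction}

Chen and Manning \cite{CM} computed the distribution of the two smallest eigenvalues of the Laguerre ensemble in Dyson's continuum approximation \cite{Dyson}, which replaces the eigenvalues by a charged fluid. At $\beta=2$ their formula has the same exponential factor as the exact one \cite{FH}, but different algebraic factors. They conjectured the exponential factor for all $\alpha$ and $\beta$, and proposed the distribution of the $m$ smallest eigenvalues as a further problem. We solve that problem here, with a proof and with an error bound that is uniform in $m$.

Throughout, $\theta=\beta/2$ and $\e=1-2/\beta$. The ensemble with weight $W$ is the probability density proportional to
\[
\prod_{j=1}^N W(x_j)\prod_{j<k}(x_k-x_j)^\beta,\qquad 0<x_1<\dots<x_N .
\]
The Laguerre ensemble has $W=x^\alpha e^{-cx}$ with $\alpha>-1$. In the hard-edge limit $N\to\infty$, $cN\to\beta/8$, any fixed number of its smallest points converge jointly in law to positive, finite limits \cite{RR}. We write $p_m$ for the limiting joint density of the $m$ smallest points. We write $J_n(s_1,\dots,s_n;s)$ for the density of the event that the points in $(0,s)$ are exactly $s_1<\dots<s_n$, and $E_n(s)$ for its integral. Thus $E_0=J_0$ is the gap formation probability. The scaled variables of \cite{CM} are $\theta^2$ times ours.

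For special parameters there are determinantal and Pfaffian formulae for $p_m$ \cite{FH,DN}. For general fixed $\alpha$ and $\beta$, Ram\'irez, Rider and Zeitouni \cite{RRZ} proved that
\begin{equation}\label{gap}
E_0(s)\sim\tau(\alpha)\,s^{-\alpha(\alpha+1-\theta)/(2\beta)}e^{-\beta s/8+\alpha\sqrt s},\qquad s\to\infty .
\end{equation}
Forrester \cite{For} conjectured the value of $\tau$, and also the asymptotic form of $J_n$ for fixed $n$. Liu and Zhang \cite[Theorem 1.1]{LZ} have just proved that
\begin{equation}\label{tau}
\tau(\alpha)=2^{\alpha(1/\theta-1)}\frac{\Gamma_2(1/\theta)}{\Gamma_2((1+\alpha)/\theta)},\qquad
\frac{\Gamma_2(z)}{\Gamma_2(z+1)}=\frac{\theta^{1/2-\theta z}\,\Gamma(\theta z)}{\sqrt{2\pi}},
\end{equation}
where $\Gamma_2$ is the Barnes double gamma function with periods $1$ and $1/\theta$. For fixed $n$ and $\alpha$ they also found the asymptotics of $E_n(s)$ and the conditional law of the $n$ points, which lie on the scale $\sqrt s$. We use their work only through (\ref{tau}).

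When $n$ and $\alpha$ are fixed and the points are far from $s$, they perturb the fluid on $(s,\infty)$ only slightly. We allow them to deform it by a finite amount. They reduce its density at the wall $s$ by the factor
\[
D=1-\frac{2\alpha}{\beta\sqrt s}-\sum_{i=1}^n\frac{2}{\sqrt{s-s_i}} .
\]
The continuum approximation requires $D>0$. The Theorem of Section 3.1 gives $J_n$ and $p_{n+1}$ in closed form, constants included, with relative error at most $C(\beta)/\cN$. The number $\cN$ is defined in (\ref{cN}). It is comparable to $\sqrt{s-s_n}$ when $D$ stays away from zero, and to $D^{3/2}\sqrt s$ when $n=0$ and $\alpha\ge0$. No other restriction is placed on $n$, $\alpha$ or the positions.

Corrections to Dyson's functional have been computed formally for potentials that vary on the macroscopic scale \cite{Chekhov,WZ}, and the expansion in $1/N$ is proved in \cite{BG} for fixed off-critical analytic potentials. Our corrections are of the same type. Those results do not apply here, because the potential has an unbounded number of singularities, on unrelated scales, and the fluid may be almost critical. We use loop equations as in \cite{Joh,BG}, including Johansson's device of tilting the weight. We also use the log-concavity and positive association of ordered ensembles \cite{BKM}, which play a part in \cite{LZ} as well. The main new step is a fluctuation bound, Proposition \ref{fluct}, that is uniform in the singularities.

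Section 2 treats the fluid in the field of fixed external charges and computes its free energy. Section 3 deduces the eigenvalue distributions and compares them with exact results, and Section 4 gives our conclusions. The existence of the limits and the evaluation of some integrals are left to the appendices.

\section{The Laguerre Fluid with External Charges}

Let $a\in\{0,\beta\}$, $\gamma_0=\alpha$ and $\gamma_1=\dots=\gamma_n=\beta$, and put $q=\sum_i\gamma_i$ and $\nu_i=\gamma_i/\theta$. For $w_0,\dots,w_n>0$ we consider the weight
\begin{equation}\label{weight}
x^a e^{-cx}\prod_{i=0}^n(x+w_i^2)^{\gamma_i}.
\end{equation}
Let $\Phi_a(w)$ be the hard-edge limit of its partition function divided by that of $x^{a+q}e^{-cx}$. Put $D=1-\sum_i\nu_i/w_i$, assume $D>0$, and define
\begin{equation}\label{cN}
\omega=\min\Big\{\min_iw_i,\ \Big(D\Big/\sum_i|\nu_i|w_i^{-3}\Big)^{1/2}\Big\},\qquad \cN=D\omega .
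\end{equation}
The estimates below remain true for any smaller positive value of $\omega$. We always assume that $\cN$ exceeds a large constant depending on $\beta$. Since $\nu_0>-1/\theta$, this makes $\omega$ large and $D\le2$. The letter $C$ and the symbol $O$ denote bounds that depend only on $\beta$. A subscript $q$ allows dependence on $n$ and $\alpha$, but not on $w$.

We shall use the dilation $w\mapsto\varrho w$, $\varrho\ge1$. It turns $D$ into $D_\varrho=(\varrho-1+D)/\varrho\ge D/\varrho$. Hence $\varrho\omega$ is a permitted value of $\omega$, and $\cN$ becomes $\omega(\varrho-1+D)\ge\cN$.

\subsection{The Scaling Limit}

Write $u=z^2$ with $\operatorname{Re}z>0$, and $r=|z|$. Let
\[
G(u)=\sum_j\frac1{x_j+u},\qquad H(z)=2zG(z^2),\qquad h=\av H .
\]
We allow (\ref{weight}) to be multiplied by $e^{f(x)}$, where $f$ is real and smooth and $|f|+(1+x)|f'|\le C_f/(1+x)$. Integration by parts along the vector field $x_j/(x_j+u)$ gives, for $F$ an affine function of values of $G$,
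\begin{equation}\label{loopN}
\av{P_NF}=-\Big\langle\sum_j\frac{x_j}{x_j+u}\big(\partial_jF+f'(x_j)F\big)\Big\rangle,
\end{equation}
where
\[
P_N=\theta uG^2+(\theta-1)uG'+(a+cu)G+\sum_i\gamma_i\frac{uG(u)-w_i^2G(w_i^2)}{u-w_i^2}-cN .
\]

\begin{lemma}\label{limit}
The limit $\Phi_a$ exists and is positive. Statistics $\sum_j\chi(x_j)$, with $\chi$ continuous and $(1+x)\chi$ bounded, converge jointly in law, together with all their polynomial and exponential moments. The limiting moments are continuous in $w$, and in $t$ when $f$ is replaced by $tf$. For $f=0$,
\begin{equation}\label{deriv}
\partial_{w_i}\log\Phi_a=\gamma_ih(w_i).
\end{equation}
\end{lemma}

The proof is in Appendix A. From now on averages refer to the limit. There (\ref{loopN}) holds with $P_N$ replaced by $\theta P/4$, where
\begin{equation}\label{P}
P=H^2+\e H'+\frac{\lambda H}{z}+\cK H-1,\qquad
\cK\chi(z)=2\sum_i\nu_i\frac{z\chi(z)-w_i\chi(w_i)}{z^2-w_i^2},
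\end{equation}
and $\lambda=2a/\theta-\e$.

\subsection{The Fluid Density}

The continuum approximation to $h$ is
\[
h_0(z)=1-\sum_i\frac{\nu_i}{z+w_i}.
\]
Substituting and symmetrizing the double sum gives $\cK h_0=2(1-h_0)-(1-h_0)^2$. Thus
\begin{equation}\label{h0}
h_0^2+\cK h_0=1
\end{equation}
identically in the $\nu_i$ and $w_i$. The density of the fluid is $Y(i\sqrt x)/(2\pi\sqrt x)$, where
\begin{equation}\label{Y}
Y(z)=1-\sum_i\frac{\nu_iw_i}{w_i^2-u}=D-\sum_i\frac{\nu_iu}{w_i(w_i^2-u)} .
\end{equation}
We have $h_0=Y+zB$ with $B=\sum_i\nu_i/(w_i^2-u)$. The linearization of (\ref{h0}) is therefore
\begin{equation}\label{L}
L\chi:=2h_0\chi+\cK\chi=2Y\chi+2\sum_i\frac{\nu_iw_i\chi(w_i)}{w_i^2-u}.
\end{equation}

To invert $L$ we use the regions
\[
\Omega_j=\{u:\ |u|\ge2^{-j-1}\omega^2,\ |\arg u|\le j\pi/8\},\qquad 1\le j\le7,
\]
and the closure $\cL$ of the complement of $\Omega_1$. Let $\cA$ be the space of functions of $u$ that are analytic near $\cL$ and decay on $\cL$ like a negative power of $|u|$. We write $R\equiv R'$ if $R-R'\in\cA$. In particular $L\chi\equiv2Y\chi$.

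\begin{lemma}\label{Ylow}
On $\cL$ we have $|Y|\ge D^*(r)/C\ge D/C$, where
\[
D^*(r)=D+\sum_{\nu_i>0}\frac{\nu_ir^2}{w_i(w_i^2+r^2)} .
\]
\end{lemma}

\begin{proof}
If $|u|\le\omega^2/4$, then (\ref{cN}) gives $|Y-D|\le D/3$ and $D^*\le5D/4$. Suppose that $|\arg u|\ge\pi/8$. In the second form of (\ref{Y}), the number $D$ and all summands with $\nu_i>0$ have arguments between $0$ and $\arg(-u)$. They lie in a sector of opening $7\pi/8$, so their sum has modulus at least $\cos(7\pi/16)D^*(r)$. A summand with $\nu_0<0$ has modulus at most $C/\omega=CD/\cN$.
\end{proof}

\begin{lemma}\label{inv}
Let $j\ge3$ and $0<p<2$. Let $\chi$ be analytic near $\Omega_j$ and decay like a negative power of $|u|$. If $Y\chi\equiv R$ and $|R|\le K|Y|r^{-p}$ on $\Omega_j\cap\cL$, then $|\chi|\le C_pKr^{-p}$ on $\Omega_j$.
\end{lemma}

\begin{proof}
Write $\chi=R/Y+\chi_-$ with $\chi_-\in\cA$. For $u\in\Omega_2$, represent $\chi(u)$ by Cauchy's integral over $\partial\Omega_3$, to which $\chi_-$ contributes nothing. For $u\in\Omega_j\setminus\Omega_2$, represent $\chi_-(u)$ by Cauchy's integral over $\partial\Omega_1$, to which $\chi$ contributes nothing. In both cases the points $v$ of the contour satisfy $|u-v|\ge(|u|+|v|)/C$. The integral is then at most $CK\int|v|^{-p/2}(|u|+|v|)^{-1}|dv|\le C_pK|u|^{-p/2}$.
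\end{proof}

\subsection{The Fluctuations}

We first need a comparison between different weights.

\begin{lemma}\label{comp}
Let $W_1,W_2$ be weights of the form (\ref{weight}), and let $k\ge0$ be an integer with $x\,(\log (W_2/W_1))'\le k\beta$ for all $x>0$. Let $\chi\ge0$ be continuous and decreasing, with $(1+x)\chi$ bounded. Then $\sum_j\chi(x_j)$ under $W_1$ is stochastically at most $k\chi(0)+\sum_j\chi(x_j)$ under $W_2$.
\end{lemma}

\begin{proof}
Take $N$ finite and condition the first ensemble on its lowest $k$ points $y_1<\dots<y_k$. The others form an ensemble with weight $W_1(x)\prod_l(x-y_l)^\beta1_{x>y_k}$, whose ratio to $W_2$ is increasing. The density of an ordered ensemble is log-supermodular, so increasing functions are positively correlated \cite{KR,BKM}. Hence these points are stochastically larger than the $N-k$ points of the ensemble with weight $W_2$. Now let $N\to\infty$.
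\end{proof}

\begin{prop}\label{fluct}
For $f=0$ and $u\in\Omega_7$ we have $\av{|H(z)-h_0(z)|^3}^{1/3}\le C/r$.
\end{prop}

\begin{proof}
Suppose first that $a=\beta$ and $\alpha\ge0$. Fix $v\in\Omega_7$, let $f_v$ be the real or imaginary part of $v/(x+v)$, and tilt the weight by $f=tf_v$. Both $xf_v'$ and $x^2f_v''$ are $O(1)$. So there is $t_0(\beta)>0$ such that, for $|t|\le t_0$, the Hessian of minus the logarithm of the density is at least $\operatorname{diag}(\beta/(2x_j^2))$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of $\sum_j\chi(x_j)$ by $(2/\beta)\langle\sum_jx_j^2|\chi'(x_j)|^2\rangle$. On $\Omega_7$ it follows that
\[
\av{|H-h|^2}\le CV,\qquad V(r):=r^2\Big\langle\sum_j(x_j+r^2)^{-2}\Big\rangle .
\]
Also $|h'-h/z|=4|u\av{G'}|\le CV$. With $F=1$ the loop equation reads
\begin{equation}\label{first}
h^2+\cK h-1=-\av{(H-h)^2}-\e\Big(h'-\frac hz\Big)-4\Big\langle\sum_j\frac{b(x_j)}{x_j+u}\Big\rangle ,
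\end{equation}
where $b=(a+xf')/\theta=O(1)$.

Every term in (\ref{first}) other than $h^2-1$ is $O_q(\av{G(r^2)})=O_q(h(r)/r)$ for $|\arg u|\le7\pi/8$. Taking $z$ real shows that $h(r)=O_q(1)$ for $r\ge1$, and then $h(z)^2=1+O_q(1/r)$. Since $h>0$ on the real axis, $\delta:=h-h_0$ satisfies
\begin{equation}\label{crude}
\delta=O_q(1/r)\quad\mbox{on }\Omega_7 .
\end{equation}
We must remove the dependence on $q$.

The left side of (\ref{first}) is $L\delta+\delta^2$. The function $\langle\sum_jb(x_j)/(x_j+\omega^2-u)\rangle$ belongs to $\cA$. On $\Omega_7\cap\cL$ it differs from the last average in (\ref{first}) by $O(V)$, because
\[
\Big|\frac1{x+u}-\frac1{x+\omega^2-u}\Big|\le\frac{C|u|}{(x+|u|)^2}
\]
there. Hence $2Y\delta\equiv-\delta^2+O(V)$. Next,
\[
V\le\tfrac43\av{G(r^2)-G(4r^2)}=\frac{2h(r)-h(2r)}{3r},
\]
\[
2h_0(r)-h_0(2r)=D+\sum_i\frac{2\nu_ir^2}{w_i(r+w_i)(2r+w_i)}\le2D^*(r).
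\]
Put $y=D^{-1}\sup_{\Omega_7}|\delta|\,(r/\omega)^{1/2}$. These bounds and Lemma \ref{Ylow} give $Y\delta\equiv R$ with $|R/Y|\le C(\cN y^2+1+y)/r$. By Lemma \ref{inv} with $p=1$,
\begin{equation}\label{boot}
|\delta|\le C(\cN y^2+1+y)/r\ \mbox{ on }\Omega_7,\qquad\mbox{whence}\qquad y\le C_1\big(y^2+(1+y)/\cN\big)
\end{equation}
for some $C_1=C_1(\beta)$.

Now dilate $w$ and $\omega$, keeping $f$ fixed. By Lemma \ref{limit} and (\ref{crude}), $y$ is continuous in $\varrho$ and tends to $0$ as $\varrho\to\infty$. The value of $\cN$ does not decrease, so (\ref{boot}) excludes $y=1/(2C_1)$ for every $\varrho\ge1$. Thus $y<1/(2C_1)$ at $\varrho=1$. Then (\ref{boot}) gives $y\le C/\cN$ and $|\delta|\le C/r$.

Apply this at $u=v$. Let $X=\sum_jf_v(x_j)$, which is the real or imaginary part of $zH/2$, and let $X_0$ be the same part of $zh_0/2$. The tilted mean of $X-X_0$ is $O(1)$ for $|t|\le t_0$. That mean is the $t$-derivative of the logarithm of the untilted average of $e^{t(X-X_0)}$. Hence
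\begin{equation}\label{expmom}
\av{e^{t_0|X-X_0|}}\le C .
\end{equation}

For general $a$ and $\alpha$, compare the weight $W$ with the weight $W^*$ that has $a=\beta$ and $\max(\alpha,0)$ in place of $\alpha$. For $W^*$ we may use $\omega/2$ in place of $\omega$, and $\cN$ loses at most a factor $4$. The two functions $h_0$ differ by at most $1/(\theta r)$. Moreover $0\le x(\log(W^*/W))'\le\beta+1$. By Lemma \ref{comp}, used in both directions, a decreasing statistic under $W$ lies stochastically between the same statistic under $W^*$ and its translate by $\lceil1+1/\beta\rceil\chi(0)$. The functions $f_{|v|}=|v|/(x+|v|)$ and $f_v+Cf_{|v|}$ are bounded, nonnegative and decreasing for a suitable $C$. So (\ref{expmom}) gives the required third moments for both, and therefore for $f_v$.
\end{proof}

\subsection{The Corrections to the Density}

From here on $f=0$, and $w_0>w_1>\dots>w_n$ unless stated otherwise. The signs of $Y$ at $0$, at its poles and at infinity show that
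\begin{equation}\label{kappa}
Y(z)=\prod_{j=0}^n\frac{\kappa_j^2-z^2}{w_j^2-z^2}
\end{equation}
with distinct positive $\kappa_j$. With $w_{n+1}=0$ we have $w_{j+1}<\kappa_j<w_j$, except that $\kappa_0=w_0$ if $\alpha=0$ and $\kappa_0>w_0$ if $\alpha<0$. By Lemma \ref{Ylow}, no $\kappa_j^2$ lies in $\cL$. Put
\[
\ell(z)=\sum_j\log\frac{z+\kappa_j}{z+w_j},\qquad \sigma(z)=\ell'(z)+\ell'(-z),\qquad h_1=-\e\ell'-\frac{\lambda}{2z}.
\]
Then $Y'=2Y\ell'-Y\sigma$, and $Y\sigma$, $B$ and $(zB)'$ all belong to $\cA$. Since $h_0=Y+zB$, it follows that $\e h_0'+\lambda h_0/z\equiv-2Yh_1$. The equation $\av P=0$ becomes
\begin{equation}\label{second}
2Y(\delta-h_1)\equiv-\delta^2-\av{(H-h)^2}-\e\delta'-\lambda\delta/z .
\end{equation}

Let $\Theta=H-h_0$. By Proposition \ref{fluct} and Cauchy's estimate, $\av{|\Theta'|^3}^{1/3}\le C/r^2$ on $\Omega_6$. So the right side of (\ref{second}) is $O(r^{-2})$. Set
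\[
\eta(r)=D^{-1}\omega^{-1/2}r^{-3/2},
\]
and note that $r^{-2}/|Y|\le C\eta$ and $\eta\le C/r$ in the regions concerned. Lemma \ref{inv} with $p=3/2$ gives
\begin{equation}\label{d1}
\delta-h_1=O(\eta),\qquad \delta'-h_1'=O(\eta/r),\qquad h_1=O(1/r)\qquad\mbox{on }\Omega_5 .
\end{equation}

We also need the covariance $T(z,\zeta)=\av{H(z)H(\zeta)}-h(z)h(\zeta)$. Take $F=H(\zeta)-h(\zeta)$ in the loop equation, with $u\in\Omega_6$ and $\zeta^2\in\Omega_5$. With $L$ acting on $z$, we get
\[
LT=-\frac2\theta\,\partial_\zeta\frac{zh(z)-\zeta h(\zeta)}{z^2-\zeta^2}-\av{(\Theta^2+\e\Theta'+\lambda\Theta/z)F}.
\]
The last term is $O(r^{-2}/|\zeta|)$ by H\"older's inequality. The function $z\delta(z)$ is $O(1)$ on $\Omega_7$, so its divided difference is $O(1/(r^2+|\zeta|^2))$ on $\Omega_6\times\Omega_6$. Replacing $h$ by $h_0$ in the first term therefore also costs $O(r^{-2}/|\zeta|)$.

Now add a charge at $\zeta$ in (\ref{h0}), and differentiate with respect to its size at size zero. This gives
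\[
L\Big[\frac1{z+\zeta}\Big]=2\,\frac{zh_0(z)-\zeta h_0(\zeta)}{z^2-\zeta^2}.
\]
Differentiating in $\zeta$, we see that $L[T-\theta^{-1}(z+\zeta)^{-2}]=O(r^{-2}/|\zeta|)$. Lemma \ref{inv} then yields
\begin{equation}\label{var}
\av{(H-h)^2}=T(z,z)=\frac1{4\theta z^2}+O(\eta/r)\qquad\mbox{on }\Omega_5 .
\end{equation}
Substituting (\ref{d1}) and (\ref{var}) in (\ref{second}), we obtain on $\Omega_5\cap\cL$
\begin{equation}\label{third}
2Y(\delta-h_1)\equiv-\e^2(\ell'^2-\ell'')-\frac{g}{u}+O(\eta/r),\qquad g=\frac1{4\theta}+\frac{\e\lambda}2-\frac{\lambda^2}4 .
\end{equation}

\subsection{The Free Energy and Its Entropic Part}

Let $\cD=\sum_iw_i\partial_{w_i}$. By (\ref{deriv}), $\cD\log\Phi_a=\theta\sum_i\nu_iw_ih(w_i)$. To evaluate this sum, put
\[
\Lambda[R]=\frac1{4\pi i}\int_{\partial\Omega_3}R\,\Big(\frac1Y-1\Big)du ,
\]
with $\Omega_3$ on the right of the contour. Closing the contour to the left shows that $\Lambda$ vanishes on $\cA$. Closing it to the right shows that $\Lambda[2Y\chi]=\sum_i\nu_iw_i\chi(w_i)$ for $\chi$ analytic and decaying on $\Omega_3$. We apply $\Lambda$ to (\ref{third}). The error term contributes $O(D^{-1}\int\eta\,r^{-1}|du|)=O(D^{-2}\omega^{-1})$. The other terms are given by the identities
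\begin{equation}\label{ints}
\Lambda[1/u]=\tfrac12\cD\log D,\qquad \Lambda[2Y\ell']=-\cD\cE,\qquad\Lambda[\ell'^2-\ell'']=\tfrac12\cD\cS,
\end{equation}
proved in Appendix B, where
\begin{align}
\cE&=\frac1\pi\int_0^\infty(Y\log Y-Y+1)(iy)\,dy=\sum_j\Big[\kappa_j-w_j+\frac{\nu_j}2-\nu_j\ell(w_j)\Big],\label{E}\\
\cS&=\sum_{i,j}\log\frac{(\kappa_i+\kappa_j)(w_i+w_j)}{(\kappa_i+w_j)^2}.\label{S}
\end{align}
Here $\cE$ is Dyson's entropic term. Appendix B also shows that, if $\mu:=\sum_i|\nu_i|/w_i\le1/2$, then
\begin{equation}\label{small}
\cE=\frac{1+O(\mu)}4\sum_{i,j}\frac{\nu_i\nu_j}{w_i+w_j},\qquad \cS=O(\mu^2),\qquad\log D=O(\mu).
\end{equation}

Define
\begin{align}
\Psi_{\rm el}&=\sum_i\gamma_iw_i-\frac1\beta\sum_{i,j}\gamma_i\gamma_j\log\frac{w_i+w_j}2+\frac\e2\sum_i\gamma_i\log w_i,\nonumber\\
\Psi&=\Psi_{\rm el}+(\theta-1)\cE-\frac{\theta\e^2}2\cS+\frac{3\theta\e^2-1}8\log D,\label{Psi}
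\end{align}
and let $\Psi_0=\Psi$ and $\Psi_\beta=\Psi-2\sum_i\gamma_i\log w_i+2\log D$. Direct differentiation gives
\begin{equation}\label{grad}
\partial_{w_i}\Big(\Psi_{\rm el}-\frac a\theta\sum_j\gamma_j\log w_j\Big)=\gamma_i\Big(h_0(w_i)-\frac\lambda{2w_i}\Big).
\end{equation}
Also $\theta\e=\theta-1$ and $-\theta g/2=(3\theta\e^2-1)/8+2a/\beta$ for $a\in\{0,\beta\}$. Collecting terms, we find
\begin{equation}\label{flow}
|\cD(\log\Phi_a-\Psi_a)|\le\frac C{D^2\omega}.
\end{equation}

\begin{prop}\label{free}
There is a number $K_a(q)>0$, depending only on $\beta$, $a$ and $q$, such that
\[
|\log\Phi_a-\Psi_a-\log K_a(q)|\le C/\cN .
\]
\end{prop}

\begin{proof}
Integrate (\ref{flow}) along the dilation. Since
\[
\int_1^\infty\frac{1}{D_\varrho^2\,\varrho\omega}\,\frac{d\varrho}\varrho=\int_1^\infty\frac{d\varrho}{\omega(\varrho-1+D)^2}=\frac1\cN ,
\]
the difference $\log\Phi_a-\Psi_a$ has a limit as $\varrho\to\infty$, and at $\varrho=1$ it is within $C/\cN$ of that limit.

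It remains to show that the limit depends on the charges only through $q$. By (\ref{small}), the terms $\cE$, $\cS$ and $\log D$ tend to zero. Join $\varrho w$ to $\varrho(w_0,\dots,w_0)$ by a segment. On this segment $D\to1$ and $\omega$ is of order $\varrho$. Proposition \ref{fluct} applies there, as it does not require distinct $w_i$. Using $h_0'=O_q(r^{-2})$ and $h_0/z\equiv Y/z$ in $\av P=0$, we get
\[
Y\big(\delta+\lambda/(2z)\big)\equiv O_q(r^{-2}).
\]
By Lemma \ref{inv}, $\delta(w_i)+\lambda/(2w_i)$ is of order at most $\varrho^{-2}$ on the segment. By (\ref{deriv}) and (\ref{grad}), the difference between $\log\Phi_a$ and the function differentiated in (\ref{grad}) changes along the segment by an amount of order at most $1/\varrho$. At the end of the segment there is a single charge $q$.
\end{proof}

\section{The $m$-Smallest-Eigenvalue Distribution}

\subsection{The Joint Density}

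Let $m=n+1$ and $0<s_1<\dots<s_n<s$, and put
\[
w_0=\sqrt s,\qquad w_i=\sqrt{s-s_i},\qquad \Pi=e^{-\beta s/8}\prod_{i=1}^ns_i^\alpha\prod_{i<j}(s_j-s_i)^\beta .
\]
Following \cite{CM,DN,For}, fix the points $s_i$ and translate the remaining ones by $-s$. The remaining points then have the weight (\ref{weight}). We have $a=0$ for $J_n$, and $a=\beta$ for $p_{n+1}$, where a further point is fixed at $s$.

The Selberg integral for the unordered ensemble with weight $x^be^{-cx}$ is
\begin{equation}\label{selberg}
Z_N(b)=c^{-N(b+1)-\theta N(N-1)}\prod_{j=0}^{N-1}\frac{\Gamma(1+(j+1)\theta)\,\Gamma(b+1+j\theta)}{\Gamma(1+\theta)} .
\end{equation}
Stirling's formula gives, in the hard-edge limit,
\[
\frac{NZ_{N-1}(b+\beta)}{Z_N(b)}\to A(b):=\frac{4^{-b-1}\theta^{2b+1}\Gamma(1+\theta)}{\Gamma(b+1)\Gamma(b+1+\theta)} .
\]
With $A_n=\prod_{j=0}^{n-1}A(\alpha+j\beta)$, the finite-$N$ densities therefore converge to
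\begin{equation}\label{exact}
J_n=A_n\,\Pi\,\Phi_0,\qquad p_{n+1}=A_nA(q)\,\Pi\,\Phi_\beta\prod_{i=0}^nw_i^{2\gamma_i}.
\end{equation}
They are locally uniformly bounded by Appendix A, so these are the densities of the limiting process.

To find the constants, take $n=0$ and $\alpha=q$ in (\ref{exact}), and let $s\to\infty$. Comparing Proposition \ref{free} with (\ref{gap}) gives $K_0(q)=\tau(q)$. Integrating the asymptotic form of $p_1$ over $(s,\infty)$ and comparing again gives $A(q)K_\beta(q)=(\beta/8)\tau(q)$. Finally, (\ref{tau}) gives
\[
A(b)\frac{\tau(b+\beta)}{\tau(b)}=4^{-b-\theta}\,\frac{\Gamma(1+\theta)}{2\pi\theta^\theta},
\]
so that
\begin{equation}\label{const}
\cC_n:=A_n\tau(\alpha+n\beta)=\tau(\alpha)\,2^{-n(2\alpha+\beta n)}\Big(\frac{\Gamma(1+\theta)}{2\pi\theta^\theta}\Big)^n .
\end{equation}
We have proved our main result.

\begin{theorem}
For each $\beta>0$ there are constants $\cN_0$ and $C$ with the following property. Let $\alpha>-1$, $n\ge0$ and $0<s_1<\dots<s_n<s$. Put $(\gamma_0,w_0)=(\alpha,\sqrt s)$ and $(\gamma_i,w_i)=(\beta,\sqrt{s-s_i})$. If $D>0$ and the number $\cN$ in (\ref{cN}) is at least $\cN_0$, then
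\begin{align*}
J_n(s_1,\dots,s_n;s)&=\cC_n\prod_{i=1}^ns_i^\alpha\prod_{i<j}(s_j-s_i)^\beta\;e^{-\beta s/8+\Psi+R},\\
p_{n+1}(s_1,\dots,s_n,s)&=\frac\beta8\,D^2\,\cC_n\prod_{i=1}^ns_i^\alpha\prod_{i<j}(s_j-s_i)^\beta\;e^{-\beta s/8+\Psi+R'},
\end{align*}
where $\Psi$ is given by (\ref{Psi}), $\cC_n$ by (\ref{const}), and $|R|,|R'|\le C/\cN$.
\end{theorem}

For example, let $\alpha$ be fixed, $s_n\le s/2$ and $n\le\sqrt s/4$. Then $D$ stays away from zero and the relative error is $O(s^{-1/2})$. For $n=0$ the Theorem gives the gap formation probability with relative error $o(1)$ when $\alpha\to\infty$ and $s-(2\alpha/\beta)^2\gg\alpha^{4/3}$. This range extends down to the scale of the soft-edge fluctuations of the smallest eigenvalue \cite{RR}.

\subsection{The Size of the Entropic Term}

For fixed $n$ and $\alpha$, (\ref{small}) shows that $\Psi$ may be replaced by $\Psi_{\rm el}$, and $D^2$ by $1$, at the cost of a factor $1+O_q(1/w_n)$. In particular, uniformly in $0<s_1<s$ as $w_1\to\infty$,
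\begin{equation}\label{two}
p_2(s_1,s)=\frac\beta8\,\cC_1\,
\frac{s_1^\alpha\,e^{-\beta s/8+\alpha w_0+\beta w_1}}{w_0^{\alpha(\alpha+1-\theta)/\beta}\,w_1^{1+\theta}}
\Big(\frac{2}{w_0+w_1}\Big)^{2\alpha}\big(1+O_q(1/w_1)\big).
\end{equation}
In the variables of \cite{CM} the exponent is $-s_2/(2\beta)+2\sqrt{s_2-s_1}+(2\alpha/\beta)\sqrt{s_2}$. This proves their conjecture, once the coefficient $\alpha$ in its last term is read as $2\alpha/\beta$, the value that appears in their free energy.

Now let $n\to\infty$ with $\alpha$ fixed, $n=o(\sqrt s)$ and $s_n\le s/2$. By (\ref{small}), $\cS$ and $\log D$ tend to zero, while $\cE$ is of exact order $n^2/\sqrt s$. For $\beta=2$ the elementary formula, with $\Psi_{\rm el}$ in place of $\Psi$, is thus correct to a factor $1+o(1)$ throughout this range. For $\beta\ne2$ it is correct to that accuracy if and only if $n=o(s^{1/4})$. When $n$ is of order $\sqrt s$, the terms $\cS$ and $\log D$ must be kept as well.

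\subsection{The Number of Eigenvalues in the Gap}

The next result extends the hard-edge formula of \cite[Theorem 1.2]{LZ} from fixed $n$ to $n=o(s^{1/6})$. Growing $n$ was allowed in the conjectures of \cite{FW}. In this subsection the implied constants may depend on $\alpha$.

\begin{cor}
Fix $\beta$ and $\alpha$. As $s\to\infty$, uniformly in $1\le n\le s^{1/6}$,
\[
\frac{E_n(s)}{E_0(s)}=\frac{e^{n\beta\sqrt s}}{n!\,(2\beta\sqrt s)^{n(\alpha+\theta n)}}
\prod_{j=1}^n\frac{\Gamma(1+j\theta)\,\Gamma(\alpha+1+(j-1)\theta)}{\pi\beta}\;\Big(1+O\Big(\frac{n^3}{\sqrt s}\Big)\Big).
\]
\end{cor}

\begin{proof}
Regard $\Phi_0$ as a function of $s_1,\dots,s_n$, so that $\partial_{s_i}\log\Phi_0=-\beta\av{G(s-s_i)}$. Compare its weight with $e^{-cx}$ by Lemma \ref{comp}, taking $k=O(n)$, and apply Proposition \ref{fluct} to the weight $e^{-cx}$. This gives $\av{G(u)}=1/(2\sqrt u)+O(n/s)$ for $s/2\le u\le s$, wherever the $s_i$ lie. Also $\av{G(u)}\ge\av{G(s)}$ for $u\le s$. Hence
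\[
X:=\log\frac{\Phi_0(s_1,\dots,s_n)}{\Phi_0(0,\dots,0)}+\frac\theta{\sqrt s}\sum_is_i
\]
is always at most $(Cn/s)\sum_is_i$. If $s_n\le s/2$, it is at least $-(Cn/s)\sum_is_i-Cs^{-3/2}\sum_is_i^2$.

By (\ref{exact}), $E_n(s)$ is $A_ne^{-\beta s/8}\Phi_0(0,\dots,0)Z_n(\alpha)/n!$ times the mean of $e^X1_{s_n<s}$ in the $n$-point Laguerre ensemble with $c=\theta/\sqrt s$. The upper bound on $X$ changes $c$ by a factor $1-O(n/\sqrt s)$. By (\ref{selberg}), the mean is therefore at most $1+O(n^3/\sqrt s)$. In this ensemble $\sum_is_i$ and $\sum_is_i^2$ have means $O(n^2\sqrt s)$ and $O(n^3s)$, as the bidiagonal model \cite{DE} shows. So $e^X\ge1+X$ and Markov's inequality give the matching lower bound.

The number $\Phi_0(0,\dots,0)$ belongs to a single charge $q=\alpha+n\beta$ at $\sqrt s$. By Proposition \ref{free} and (\ref{small}) it equals
\[
\tau(q)\,e^{q\sqrt s}s^{-q(q+1-\theta)/(2\beta)}\big(1+O(n^2/\sqrt s)\big).
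\]
Now substitute (\ref{selberg}) and (\ref{const}), and divide by the case $n=0$ of the Theorem.
\end{proof}

\subsection{Comparison with Exact Results}

For $\beta=2$ and $\alpha=0$, Forrester and Hughes \cite{FH} found
\[
p_2=\frac{e^{-s/4}}{16}\big(I_2(w_1)^2-I_1(w_1)I_3(w_1)\big)\sim\frac{e^{-s/4+2w_1}}{32\pi w_1^2},
\]
where $I_k$ is the modified Bessel function. For $\alpha=1$ and $s_1/s$ fixed, expanding their $3\times3$ determinant gives
\[
p_2\sim\frac{s_1\,e^{-s/4+w_0+2w_1}}{16(2\pi)^{3/2}\,w_0^{1/2}\,w_1^2\,(w_0+w_1)^2}.
\]
Both agree with (\ref{two}), constants included. These are the two cases in which the algebraic factors of \cite{CM} failed to match.

There are two checks of the corrections for general $\beta$. For $n=0$ and $\alpha=1$ it is known \cite{For} that
\[
E_0(s)=e^{-\beta s/8}\,\Gamma(2/\beta)\,(w_0/2)^{\e}\,I_{-\e}(w_0).
\]
The ratio of this to the right side of (\ref{gap}) is $1+(1-4\e^2)/(8w_0)+O(w_0^{-2})$. By (\ref{small}), the last three terms of (\ref{Psi}) give the same $1/w_0$ term.

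For $n=0$ and any $\alpha$ we have $\cS=\log\big(4\sqrt D/(1+\sqrt D)^2\big)$. As $D\to0$ these terms therefore produce the power $D^{(\beta/2+2/\beta-3)/8}$. Its exponent is that of the left tail of the Tracy--Widom law, predicted in \cite{BEMN} and proved in \cite{LZ}.

\section{Conclusions}

We have obtained the joint density of the $m$ smallest eigenvalues of the Laguerre ensemble for all $\alpha$ and $\beta$, with a relative error bounded independently of $m$, $\alpha$ and the positions. Dyson's electrostatic and entropic terms appear in the result. To reach a factor $1+o(1)$ they must be supplemented by the logarithms of the $w_i$ and by the terms $\cS$ and $\log D$, all of which are explicit in the roots of (\ref{kappa}).

The Theorem requires $\cN$ to be large. It does not cover the case where $s-s_n$ stays bounded, nor the case $D\le0$, where the fluid is expected to leave the wall. The limit $N\to\infty$ is taken first, and we have not studied how the constants depend on $\beta$.

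\appendix
\section{Existence of the Scaling Limit}

We prove Lemma \ref{limit}. The constants here may depend on all parameters, locally uniformly in $w$ and $t$, but not on $N$.

Take $F=1$ and $u>0$ in (\ref{loopN}). Since $0\le-G'\le G^2$, we have $\theta G^2+(\theta-1)G'\ge\min(\theta,1)G^2$. The term with $\gamma_i$ equals $\gamma_i\sum_jx_j/((x_j+u)(x_j+w_i^2))$. It is nonnegative for $i\ge1$, and at least $-G(w_0^2)$ for $i=0$. The term with $f$ is at most $CG(1)$ in modulus. Thus
\[
u\av{G(u)^2}\le C+C\av{G(u_*)},\qquad u_*=\min(1,w_0^2).
\]
Choosing $u=u_*$ bounds the right side. Hence $\av{G(u)}\le C/\sqrt u$ for all $u>0$.

The same argument applies for $u\ge1$ to the pure weight $x^be^{-cx}$ with $b=a+q>-1$. In that ensemble the points beyond $R$ contribute at most $2\av{G(R)}\le CR^{-1/2}$ to the mean of $\sum_j1/x_j$, and the number of points below $R$ is tight. By the convergence of the smallest points \cite{RR}, the statistics in the lemma converge in law jointly with
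\[
X=\sum_j\Big[f(x_j)+\sum_i\gamma_i\log(1+w_i^2/x_j)\Big].
\]

The ensemble with charges is the pure one reweighted by $e^X/Q_N$, where $Q_N$ is the pure mean of $e^X$. In the ensemble with charges $\av{|X|}\le C$, because $\sum_j\log(1+w^2/x_j)=\int_0^{w^2}G(u)\,du$. Jensen's inequality gives $1/Q_N=\av{e^{-X}}\ge e^{-C}$. By Markov's inequality, the pure mean of $e^X1_{X>M}$ is at most $CQ_N/M$. So $e^X$ is uniformly integrable, $Q_N$ has a positive limit, and the reweighted laws converge.

Adding any multiple of $1/(1+x)$ to $f$ shows that all exponential moments of $G(1)$ are bounded. This gives the convergence of moments. Continuity follows because the bounds are locally uniform. Identity (\ref{deriv}) holds at finite $N$, and its integrated form passes to the limit by dominated convergence.

\section{The Integrals of Section 2.5}

The first identity in (\ref{ints}) is the residue at $u=0$, since $\cD D=1-D$. For the others we move the contour to the imaginary $z$-axis, on which $Y>0$ by Lemma \ref{Ylow}. All integrals below run upwards along this axis, and primes denote $z$-derivatives. Then
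\[
\Lambda[R]=\frac1{4\pi i}\int\big(R(z)-R(-z)\big)\frac{z(1-Y)}Y\,dz .
\]
As $1-Y$ is homogeneous of degree $-1$ in $(z,w)$, we have $\cD Y=(z(1-Y))'$.

For $R=2Y\ell'$ we have $R(z)-R(-z)=2Y'$. Integration by parts gives
\[
\Lambda[2Y\ell']=-\frac1{2\pi i}\int\log Y\;\cD Y\,dz=-\cD\cE .
\]
For the closed form in (\ref{E}), write $Y\log Y-Y+1=\log Y+(1-Y)(1-\log Y)$ and use
\[
\frac1{2\pi i}\int\log Y\,dz=\sum_j(\kappa_j-w_j),\qquad
\frac1{2\pi i}\int\frac{w\,(1-\log Y)}{w^2-z^2}\,dz=\frac12-\ell(w).
\]
The second formula follows by residues from $\log Y=\ell(z)+\ell(-z)$.

For $R=\ell'^2-\ell''$ we have $R(z)-R(-z)=\sigma Y'/Y-\sigma'=-Y(\sigma/Y)'$. Integration by parts gives
\[
\Lambda[R]=\frac1{4\pi i}\int\sigma\,\cD\log Y\,dz=\frac1{2\pi i}\int\ell'(z)\big(\psi(z)+\psi(-z)\big)\,dz,
\]
where
\[
\psi(z)=\cD\ell(z)=\sum_i\Big[\frac{\cD\kappa_i}{z+\kappa_i}-\frac{w_i}{z+w_i}\Big].
\]
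The part with $\psi(z)$ vanishes on closing the contour to the right. The other part, closed to the left, equals $\sum_j[\psi(\kappa_j)-\psi(w_j)]$. Differentiating (\ref{S}) shows that this is $\frac12\cD\cS$.

It remains to prove (\ref{small}). On the imaginary axis $|1-Y|\le\mu$, so $Y\log Y-Y+1=(1+O(\mu))(1-Y)^2/2$. Integrating gives the estimate for $\cE$. The estimate for $\log D$ is immediate. Next,
\[
\cS=-\sum_{i,j}\int_{\kappa_i}^{w_i}\!\int_{\kappa_j}^{w_j}\frac{dx\,dy}{(x+y)^2},\qquad\mbox{so}\qquad
|\cS|\le\frac14\Big(\sum_j\Big|\log\frac{\kappa_j}{w_j}\Big|\Big)^2 .
\]
By (\ref{kappa}), the numbers $\log(\kappa_j/w_j)$ have sum $\frac12\log D$. None is positive, except for $j=0$ when $\alpha<0$. In that case $Y(\kappa_0)=0$ gives $\kappa_0^2-w_0^2\le|\nu_0|w_0$, so $\log(\kappa_0/w_0)\le\mu/2$. Hence $\cS=O(\mu^2)$.

\end{document}
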